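\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\UU}{\mathbf U}
\newcommand{\ff}{\mathbf f}
\newcommand{\tK}{\tilde K}
\newcommand{\tJ}{\tilde J}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bh}{\mathbf h}
\newcommand{\bc}{\mathbf c}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\bbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\lr}[1]{{}_{#1}r}

\begin{document}

\title[Braid group action via extremal vectors]
{Braid group action on quantum covering groups via extremal vectors}
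\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Clark and Hill that the braid group
acts on a quantum covering group, through operators on integrable modules
which satisfy spin braid relations. The proof rests on one identity in rank
one. It needs no calculation in rank two, and it does not assume the
corresponding theorem for ordinary quantum groups. The orthogonal PBW bases
are recovered by the same method.
\end{abstract}

\maketitle

\section{Introduction}

Each simple reflection of a Kac--Moody Weyl group lifts to an operator $T_i$
on the integrable modules of the corresponding quantum group. Lusztig
\cite{Lu} showed that conjugation by $T_i$ is an automorphism of the quantum
group and that the $T_i$ satisfy the braid relations; see also \cite{J}. His
proof of the relations goes through the rank two types one at a time, and
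passes from the algebra to its modules by the quantum Verma identities.

The quantum covering group $\UU$ of \cite{CW,CHW} depends on a second
parameter $\pi$, with $\pi^2=1$. It specializes to a quantum group at $\pi=1$
and to an anisotropic quantum supergroup at $\pi=-1$. Clark and Hill
\cite[Theorems 3.3.1 and 5.2.4]{CH} constructed automorphisms $T_i$ of $\UU$
satisfying the braid relations, and found that on modules these relations hold
only up to an explicit power of $\pi$. Their proof uses the higher Serre
relations, explicit root vectors in rank two, Lusztig's results for pairs of
even roots, and a Verma identity transported from $\pi=1$ by the twistors of
\cite{CFLW}. A different and more general approach is due to Heckenberger
\cite{H}, who obtains Coxeter relations in a generalized sense for Drinfeld
doubles of Nichols algebras.

In this paper we prove both theorems of Clark and Hill without any of these
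tools. The key is Lemma \ref{L:key}, which computes $T_iXT_i^{-1}$ for
\emph{any} linear map $X$ that lowers weights and commutes with $F_i$ up to
sign. Such maps are built from two elementary ones, for which the statement is
immediate. Taking $X=E_j^{(n)}$ gives the automorphisms of $\UU$. Taking for
$X$ the tensor product with a lowest weight vector $\xi$ gives
\[
T_{i_1}\cdots T_{i_n}(\xi\otimes z)
=\pi^{e}\,(T_{i_1}\cdots T_{i_n}\xi)\otimes(T_{i_1}\cdots T_{i_n}z)
\]
for every reduced word, with an explicit exponent $e$. Every weight vector of
an integrable module is a homomorphic image of some $\xi\otimes\eta$ with
$\eta$ a highest weight vector. So the braid relations need only be checked on
$\xi$ and $\eta$, and there they follow formally. Putting $\pi=1$ and
$J_\kappa=1$ throughout gives a case-free proof of Lusztig's theorem.

Several ingredients have earlier sources. Defining $T_i$ on modules first is
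Lusztig's strategy, and the universal property of $\xi\otimes\eta$ comes from
\cite[\S23.3]{Lu}; see \cite{C} for covering groups. The rank one case of the
displayed formula is a special case of the coproduct formula for $T_i$ in
\cite{KR,LS,Lu,CH}. The two elementary maps are $q$-oscillators in the sense of
\cite{Bi,Ma}. Our reduction to weights orthogonal to one of two coroots is in
the spirit of Steinberg's proof of the classical relations \cite{St}. For the
PBW bases we borrow two ideas from Tanisaki \cite{T}: recognizing a half of
$\UU$ by its action on tensor products, and reading the inner product off the
Shapovalov form. As far as we know, the proof of Lemma \ref{L:key} and the
derivation of the braid relations from the displayed formula are new.

Here is the plan of the paper.

Section 2 fixes notation and proves two lemmas on integrable modules.

Section 3 contains the rank one identity and the construction of the
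automorphisms. Remark \ref{R:compare} records two small corrections to the
statement in \cite{CH}.

Section 4 proves the braid and spin braid relations, which completes the proof
of the main theorem.

Section 5 is an application to the inner product and PBW bases.

\section{Preliminaries}

From \cite{CW,CHW} we take only foundational facts, each stated below.

\subsection{Root data}
Let $I$ be a finite set with a parity function $p:I\to\{0,1\}$, and let
$(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with
$d_ia_{ij}=d_ja_{ji}$ for positive integers $d_i$. As in \cite{CH}, assume that
$a_{ij}$ is even whenever $i$ is odd, and that $d_i\equiv p(i)\pmod 2$.

Let $P$ and $P^\vee$ be dual lattices containing linearly independent simple
roots $\alpha_i$ and coroots $\alpha_i^\vee$, with
$\ang{\alpha_i^\vee,\alpha_j}=a_{ij}$. We write
\[
\lambda_i=\ang{\alpha_i^\vee,\lambda}\quad(\lambda\in P),\qquad
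\ta_i=d_i\alpha_i^\vee,\qquad (\alpha_i,\alpha_j)=d_ia_{ij},
\]
and assume that $P$ contains fundamental weights. Let $P_+$ be the set of
dominant weights, $Q$ the root lattice, and $W$ the Weyl group. The parity
extends to a $W$-invariant homomorphism $p:Q\to\Z/2\Z$. The assumptions give
\begin{equation}\label{E:even}
\beta_i\in2\Z\quad\text{for odd }i,\qquad
\ang{\ta_i,\beta}\in2\Z\quad\text{for all }i\qquad(\beta\in Q).
\end{equation}

\subsection{Braid words and the spin braid group}\label{SS:words}
Let $m_{ij}$ be the order of $s_is_j$, for $i\ne j$. When it is finite, let
$\bi=(i,j,i,\dots)$ and $\bj=(j,i,j,\dots)$ be the alternating words of length
$m_{ij}$. They are reduced words for the same element of $W$. If $i$ and $j$
are both odd, then $4$ divides $a_{ij}a_{ji}$, so $m_{ij}=2$. If exactly one is
odd, then $m_{ij}$ is even. Hence $\bi$ and $\bj$ have the same subword of odd
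letters, unless they are $(i,j)$ and $(j,i)$ with both letters odd.

The braid group has generators $t_i$ and relations $t_\bi=t_\bj$, where
$t_\bh=t_{i_1}\cdots t_{i_n}$ for $\bh=(i_1,\dots,i_n)$. Given
$\varpi:I\to\{0,1\}$, the spin braid group has a further central generator
$\varsigma$ with $\varsigma^2=1$, and the relation for $i,j$ is replaced by
$t_it_j=\varsigma t_jt_i$ when $a_{ij}=0$ and $\varpi(i)=\varpi(j)=1$.

\subsection{Parameters}
The ground ring is $R=\Q(q)[\pi]/(\pi^2-1)$. It is a product of two fields, so
in arguments from linear algebra we treat $\pi=1$ and $\pi=-1$ separately
without comment. Put
\[
[n]=\frac{(\pi q)^n-q^{-n}}{\pi q-q^{-1}},\qquad [n]^!=[1]\cdots[n],\qquad
\bbinom ac=\frac{[a][a-1]\cdots[a-c+1]}{[c]^!}.
\]
We use the following identities \cite[\S1]{CHW}:
\begin{gather}
[n+1]=\pi q[n]+q^{-n}=q^{-1}[n]+(\pi q)^n,\label{E:rec}\\
\prod_{r=0}^{n-1}\bigl(1+(\pi q^2)^rz\bigr)
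 =\sum_{s=0}^n\pi^{\binom s2}q^{s(n-1)}\bbinom ns z^s,\label{E:binom}\\
\bbinom ac=(-1)^c\pi^{ac+\binom c2}\bbinom{c-a-1}c,\label{E:neg}\\
\bbinom{a+b}h=\sum_{c=0}^h\pi^{(a+c)(h-c)}q^{a(h-c)-bc}
 \bbinom ac\bbinom b{h-c}.\label{E:vdm}
\end{gather}
A subscript $i$ means that $q,\pi$ are replaced by $q_i=q^{d_i}$ and
$\pi_i=\pi^{p(i)}$.

\subsection{The algebra $\UU$}
Let $\ff$ be the $R$-algebra on generators $\theta_i$, of weight $\alpha_i$ and
parity $p(i)$, subject to the Serre relations
\[
\sum_{r+s=1-a_{ij}}(-1)^r\pi_i^{rp(j)+\binom r2}
\theta_i^{(s)}\theta_j\theta_i^{(r)}=0\qquad(i\ne j),
\]
where $\theta_i^{(n)}=\theta_i^n/[n]_i^!$. The quantum covering group $\UU$ is
generated by $E_i$, $F_i$ and commuting elements $K_\kappa$, $J_\kappa$
($\kappa\in P^\vee$). The $E_i$ satisfy the Serre relations, and so do the
$F_i$. Both $K_\kappa$ and $J_\kappa$ are multiplicative in $\kappa$, with
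$K_0=J_{2\kappa}=1$. For $u=E_i$ or $F_i$, of weight $\beta=\alpha_i$ or
$-\alpha_i$, we have $K_\kappa u=q^{\ang{\kappa,\beta}}uK_\kappa$ and
$J_\kappa u=\pi^{\ang{\kappa,\beta}}uJ_\kappa$. Finally,
\[
E_iF_j-\pi^{p(i)p(j)}F_jE_i
=\delta_{ij}\frac{\tJ_i\tK_i-\tK_i^{-1}}{\pi_iq_i-q_i^{-1}},
\qquad \tK_i=K_{\ta_i},\quad \tJ_i=J_{\ta_i}.
\]
Each $\tJ_i$ is central by \eqref{E:even}, and $\tJ_i=1$ for even $i$. The
integral form of $\UU$ is the $\Z[q^{\pm1},\pi]$-subalgebra generated by all
$E_i^{(n)},F_i^{(n)},K_\kappa,J_\kappa$.

We recall the following from \cite[\S2]{CHW}. There are isomorphisms
$x\mapsto x^\pm$ from $\ff$ onto the subalgebras $\UU^\pm$ generated by the
$E_i$ and by the $F_i$. Multiplication $\UU^+\otimes\UU^-\otimes\UU^0\to\UU$ is
bijective, where $\UU^0$ has basis $K_\kappa J_\zeta$ with $\kappa\in P^\vee$
and $\zeta\in P^\vee/2P^\vee$. There is an algebra automorphism $\omega$ with
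\[
\omega(E_i)=\pi_i\tJ_iF_i,\quad\omega(F_i)=E_i,\quad
\omega(K_\kappa)=K_{-\kappa},\quad\omega(J_\kappa)=J_\kappa.
\]
There is a ring involution $u\mapsto\bar u$ which fixes $\pi,E_i,F_i,J_\kappa$,
with $\bar q=\pi q^{-1}$ and $\overline{K_\kappa}=J_\kappa K_{-\kappa}$; it
fixes each $[n]_i$. There is a coproduct for which $K_\kappa$ and $J_\kappa$
are group-like and
\[
\Delta(E_i)=E_i\otimes1+\tJ_i\tK_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes\tK_i^{-1}+1\otimes F_i.
\]
It acts on tensor products of $\Z/2\Z$-graded modules by the rule
$(u\otimes u')(z\otimes z')=\pi^{p(u')p(z)}uz\otimes u'z'$.

We shall also grade $\UU$ by $\Gamma=Q\oplus P^\vee/4P^\vee$, setting
\begin{gather*}
\deg E_i=(\alpha_i,0),\qquad\deg F_i=(-\alpha_i,-\ta_i),\\
\deg K_\kappa=(0,\kappa),\qquad\deg J_\kappa=(0,2\kappa).
\end{gather*}
All the defining relations are $\Gamma$-homogeneous.

\subsection{Integrable modules}
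As in \cite{CHW,C}, a weight module is a $\Z/2\Z$-graded module
$M=\bigoplus_{\nu\in P}M_\nu$ on which $K_\kappa$ and $J_\kappa$ act by
$q^{\ang{\kappa,\nu}}$ and $\pi^{\ang{\kappa,\nu}}$. It is \emph{integrable} if
all $E_i$ and $F_i$ act locally nilpotently; we impose no other finiteness
condition. Homomorphisms need not preserve parity.

Let $M(\lambda)=\UU^-\eta_\lambda$ and $M^-(\lambda)=\UU^+\xi_\lambda$ be the
Verma modules of highest weight $\lambda$ and of lowest weight $-\lambda$, with
even generators. For $\lambda\in P_+$, let $V(\lambda)$ and $V^-(\lambda)$ be
their quotients by the singular vectors $F_k^{\lambda_k+1}\eta_\lambda$ and
$E_k^{\lambda_k+1}\xi_\lambda$ ($k\in I$). These quotients are integrable
\cite{CHW}. For $u\in\UU$ and $\nu\in P$, let $u|_\nu\in\UU^+\UU^-$ be obtained
from the triangular decomposition of $u$ by evaluating the factor in $\UU^0$ at
$\nu$.

\begin{lemma}\label{L:universal}
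Let $\lambda,\mu\in P_+$, and consider
$\xi_\lambda\otimes\eta_\mu\in V^-(\lambda)\otimes V(\mu)$.
\begin{enumerate}
\item[(a)] Let $z\in M_{\mu-\lambda}$ be killed by all $E_k^{\lambda_k+1}$ and
$F_k^{\mu_k+1}$. Then some homomorphism $V^-(\lambda)\otimes V(\mu)\to M$ sends
$\xi_\lambda\otimes\eta_\mu$ to $z$. In particular, every weight vector of an
integrable module is such an image.
\item[(b)] Suppose $u$ kills $\xi_\lambda\otimes\eta_\mu$, and all
$\lambda_k,\mu_k$ exceed the heights of the factors in $\UU^\pm$ occurring in
$u$. Then $u|_{\mu-\lambda}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $M^-(\lambda)\otimes M(\mu)$, the vector $x^+y^-(\xi\otimes\eta)$ equals
$x^+\xi\otimes y^-\eta$ plus terms whose second factor has smaller depth. So
$u\mapsto u(\xi\otimes\eta)$ is a bijection from $\UU^+\UU^-$ onto this module.
That is, the module is freely generated by a vector of weight $\mu-\lambda$.
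Part (b) follows, since the quotient map to $V^-(\lambda)\otimes V(\mu)$ is
injective in the depths concerned.

The kernel of the quotient map is the sum of the submodules
$\UU^+E_k^{\lambda_k+1}\xi\otimes M(\mu)$ and
$M^-(\lambda)\otimes\UU^-F_k^{\mu_k+1}\eta$. By the same triangularity, these
are generated by
\[
E_k^{\lambda_k+1}\xi\otimes\eta=E_k^{\lambda_k+1}(\xi\otimes\eta)
\quad\text{and}\quad
\xi\otimes F_k^{\mu_k+1}\eta=F_k^{\mu_k+1}(\xi\otimes\eta).
\]
This proves (a).
\end{proof}

\begin{lemma}\label{L:faithful}
A $\Gamma$-homogeneous element of $\UU$ that kills every integrable module is
zero.
\end{lemma}

\begin{proof}
Expand the element in weight bases of $\UU^+$ and $\UU^-$, with coefficients in
$\UU^0$. By Lemma \ref{L:universal}(b), each coefficient vanishes at every
$\nu\in P$. It is also $\Gamma$-homogeneous, so among its terms
$K_\kappa J_\zeta$ the index $\kappa$ determines $\zeta$. The characters
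$\nu\mapsto q^{\ang{\kappa,\nu}}\pi^{\ang{\zeta,\nu}}$ that occur are therefore
distinct for either value of $\pi$, and hence linearly independent.
\end{proof}

\section{Braid group operators}

\subsection{Rank one}
Fix $i\in I$. In this subsection we write $E,F,T,q,\pi,[n]$ for
$E_i,F_i,T_i,q_i,\pi_i,[n]_i$. By a $\UU(i)$-module we mean a $\Z$-graded
$R$-module with locally nilpotent operators $E,F$ of degrees $2,-2$, such that
$EF-\pi FE=[t]$ in degree $t$. An integrable $\UU$-module is a $\UU(i)$-module,
with $M_\nu$ in degree $\nu_i$.

By \cite{CW}, every $\UU(i)$-module is a direct sum of strings $L(m)$,
$m\in\N$. The string $L(m)$ has a basis of vectors $v_{h,k}$ of degree $h-k$,
where $h,k\in\N$ and $h+k=m$, and
\begin{equation}\label{E:string}
Fv_{h,k}=[k+1]v_{h-1,k+1},\qquad Ev_{h,k}=\pi^{k-1}[h+1]v_{h+1,k-1}.
\end{equation}
A vector with a negative index is zero. The braid operator of \cite{CH} is
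given in degree $t$ by
\begin{equation}\label{E:Tdef}
T=\sum_{\substack{a,b,c\ge0\\a-b+c=t}}
(-1)^b\pi^{c(t+1)}q^{b-ac}F^{(a)}E^{(b)}F^{(c)}.
\end{equation}
It commutes with homomorphisms. On a $\UU$-module it sends $M_\nu$ to
$M_{s_i\nu}$ and changes parity by $p(i)\nu_i$.

\begin{lemma}\label{L:string}
We have $Tv_{h,k}=\tau_{h,k}v_{k,h}$, where
$\tau_{h,k}=(-1)^k\pi^{hk+\binom k2}q^{(h+1)k}$.
\end{lemma}

\begin{proof}
Put $t=h-k$ and $d=a-t$, so that $b=c+d$. By \eqref{E:string}, the term of
\eqref{E:Tdef} indexed by $a,c$ sends $v_{h,k}$ to $v_{k,h}$ times
\[
(-1)^b\pi^{c(t+1)+b(k+c)+\binom{b+1}2}q^{b-ac}
\bbinom{k+c}c\bbinom{a+k}{h-c}\bbinom ha .
\]
This vanishes when $b<0$, so we may sum over all $0\le a,c\le h$. By
\eqref{E:neg}, it is the product of
\[
(-1)^d\pi^{dk+\binom{d+1}2+(k+1)h}q^{d+(k+1)h}\bbinom ha
\]
and
\[
\pi^{(c+k+1)(h-c)}q^{-(k+1)(h-c)-(a+k)c}\bbinom{-k-1}c\bbinom{a+k}{h-c}.
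\]
By \eqref{E:vdm}, the sum of the second factor over $c$ is $\bbinom{a-1}h$.
This is zero for $1\le a\le h$, and is $(-1)^h\pi^{\binom{h+1}2}$ for $a=0$.
Substituting $d=k-h$ in the first factor gives $\tau_{h,k}$.
\end{proof}

Thus $T$ is bijective. Comparison with \eqref{E:string} shows that, in degree
$t$,
\begin{equation}\label{E:TEF}
TF=-q^tET,\qquad TE=-\pi^{t+1}q^{-t-2}FT,
\end{equation}
and that
\begin{equation}\label{E:Tlow}
T\xi=(-q)^nE^{(n)}\xi\quad\text{if $\xi$ has degree $-n$ and }F\xi=0.
\end{equation}

\begin{lemma}\label{L:key}
Let $X:M\to M'$ be a linear map of degree $-n\le0$ between $\UU(i)$-modules,
with $FX=\epsilon XF$ for some $\epsilon\in\{1,\pi\}$. Define $X_0=X$ and
\begin{equation}\label{E:Xr}
[r+1]X_{r+1}=EX_r-\epsilon(\pi q)^{-n}(\pi q^2)^rX_rE.
\end{equation}
Then, on the part of $M$ of degree $t$,
\begin{equation}\label{E:key}
TX=(\epsilon\pi^n)^t(-q)^nX_nT.
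\end{equation}
\end{lemma}

\begin{proof}
Multiplying the operators $E,F$ of $M$ by $\epsilon$ multiplies $T$ by
$\epsilon^t$, so we may assume $\epsilon=1$. Note that if \eqref{E:key} holds
for $X$, then applying $T$ to $FX=XF$ and using \eqref{E:TEF} gives
$EX_n=q^nX_nE$, that is, $X_{n+1}=0$.

Define two maps of degree $-1$ on $\bigoplus_mL(m)$, both commuting with $F$,
by
\[
Av_{h,k}=v_{h-1,k},\qquad Bv_{h,k}=[k+1]v_{h,k+1}.
\]
To prove \eqref{E:key} we may assume that $M=L(m)$ and $M'$ is a string. Then
$X$ is determined by $Xv_{m,0}$. If this vector is nonzero, it is a multiple of
$v_{m-b,a}$ with $a+b=n$, and $b\ge0$ because $F^{m+1}$ kills it. So $X$ is a
multiple of $B^aA^b$. It therefore suffices to treat products of $n$ factors
equal to $A$ or $B$. We use induction on $n$, the case $n=0$ being trivial.

For $n=1$, equations \eqref{E:string} and \eqref{E:rec} give
\[
A_1v_{h,k}=-\pi^kq^{-h-1}v_{h,k-1},\qquad B_1v_{h,k}=q^k[h+1]v_{h+1,k}.
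\]
So \eqref{E:key} for $A$ and $B$ amounts to the evident relations
\[
\tau_{h+1,k}=(\pi q)^k\tau_{h,k},\qquad
\tau_{h,k+1}=-\pi^{h+k}q^{h+1}\tau_{h,k}.
\]

Now let $X=ZY$, where $Y$ is $A$ or $B$ and $Z$ has $n-1$ factors. By the first
paragraph, $Y_2=0$ and $Z_n=0$. We claim that
\[
X_r=Z_rY+\pi^{n-1}q^{r-n}Z_{r-1}Y_1\qquad(Z_{-1}=0).
\]
Indeed, substitute this in \eqref{E:Xr} and move $E$ to the right. The terms
ending in $E$ cancel, leaving
\[
[r+1]Z_{r+1}Y+\pi^{n-1}q^{r+1-n}\bigl((\pi q)^r+q^{-1}[r]\bigr)Z_rY_1,
\]
and \eqref{E:rec} gives the claim for $r+1$. Hence
$X_n=\pi^{n-1}Z_{n-1}Y_1$, and in degree $t$
\[
TZY=\pi^{(n-1)(t-1)+t}(-q)^nZ_{n-1}Y_1T=\pi^{nt}(-q)^nX_nT.\qedhere
\]
\end{proof}

\subsection{Tensor products and twists}
We restore the subscript $i$.

\begin{corollary}\label{C:tensor}
Let $M,M'$ be integrable $\UU$-modules. Let $\xi\in M_{-\lambda}$ be of pure
parity with $F_i\xi=0$, and let $z\in M'_\nu$. Then
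\[
T_i(\xi\otimes z)=\pi_i^{\nu_i(\lambda_i+p(\xi))}\,T_i\xi\otimes T_iz.
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{L:key} to $Xz=\xi\otimes z$, with $n=\lambda_i$ and
$\epsilon=\pi_i^{p(\xi)}$. The formula for $\Delta(E_i)$ says exactly that
$X_rz=E_i^{(r)}\xi\otimes z$. Now use \eqref{E:Tlow}.
\end{proof}

\begin{lemma}\label{L:twist}
Let $u\in\UU$ have weight $\beta$, and suppose that $T_iu=u'T_i$ on all
integrable modules. Then on all integrable modules
\[
T_i\,\omega(u)=(-q_i)^{\beta_i}\omega(u')\,T_i,\qquad
T_i^{-1}\bar u=\pi_i^{\binom{\beta_i}2}(-q_i)^{-\beta_i}\,
\overline{u'}\,T_i^{-1}.
\]
\end{lemma}

\begin{proof}
Twisting the action on an integrable module $M$ by $\omega$, or by the bar
involution, gives another integrable module. Let $T_i^\omega$ and
$\overline T_i$ be the resulting braid operators. We claim that on $M_\nu$,
with $t=\nu_i$,
\begin{equation}\label{E:twist}
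T_i^\omega=(-q_i)^tT_i,\qquad
\overline T_i=\pi_i^{\binom t2}(-q_i)^tT_i^{-1}.
\end{equation}
The two sides of the first identity agree on the lowest vector of each string,
by Lemma \ref{L:string} and \eqref{E:Tlow}. By \eqref{E:TEF}, both satisfy
$SE_i=-\pi_i^{t+1}q_i^{-t}F_iS$, so they are equal. The second identity says
that $\overline{\tau_{h,k}}\,\tau_{k,h}=\pi_i^{\binom{h-k}2}(-q_i)^{h-k}$,
which is immediate. Now apply the hypothesis to the twisted modules, noting
that $\pi_i^{t\beta_i}=1$ by \eqref{E:even}.
\end{proof}

Twisting \eqref{E:Tdef} by both maps and using \eqref{E:twist}, we also find
that in degree $t$
\[
T_i^{-1}=\sum_{-a+b-c=t}(-1)^b\pi_i^{ac+c+at+\binom t2}q_i^{ac-b}
E_i^{(a)}F_i^{(b)}E_i^{(c)},
\]
which is the second operator defined in \cite{CH}.

\subsection{The automorphisms of $\UU$}
For $j\ne i$ and $n\in\N$, put $N=-na_{ij}$ and
\begin{align*}
e_{j,n}&=\sum_{r+s=N}(-1)^r\pi_i^{rnp(j)+\binom r2}(\pi_iq_i)^r\,
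 E_i^{(r)}E_j^{(n)}E_i^{(s)},\\
f_{j,n}&=\sum_{r+s=N}(-1)^r\pi_i^{rnp(j)+\binom r2}q_i^{-r}\,
 F_i^{(s)}F_j^{(n)}F_i^{(r)}.
\end{align*}
Let $e'_{j,n}$ and $f'_{j,n}$ be the same sums with the three factors in
reverse order. Define an involution $\gamma_i$ of $\Gamma$ by
\[
\gamma_i(\beta,\kappa)=(s_i\beta,\ s_i\kappa+2p(\beta)\ta_i).
\]

\begin{theorem}\label{T:auto}
There is an even algebra automorphism $T_i$ of $\UU$ such that
\[
T_i(uz)=T_i(u)T_i(z)
\]
for all $u\in\UU$ and all $z$ in an integrable module. For $\Gamma$-homogeneous
$u$, the element $T_i(u)$ is the only one of degree $\gamma_i(\deg u)$ with
this property. Both $T_i$ and $T_i^{-1}$ preserve the integral form, and their
values are as follows \textup{(}$j\ne i$\textup{)}.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
g&T_i(g)&T_i^{-1}(g)\\\hline
E_i^{(n)}&(-\pi_i)^nq_i^{n(n-1)}\tJ_i^n\tK_i^nF_i^{(n)}
 &(-1)^nq_i^{n(n-1)}F_i^{(n)}\tK_i^{-n}\\
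F_i^{(n)}&(-1)^nq_i^{-n(n-1)}E_i^{(n)}\tK_i^{-n}
 &(-\pi_i)^nq_i^{-n(n-1)}\tJ_i^n\tK_i^nE_i^{(n)}\\
E_j^{(n)}&\pi_i^{\binom N2}\tJ_i^{np(j)}e_{j,n}
 &\pi_i^{\binom N2}\tJ_i^{np(j)}e'_{j,n}\\
F_j^{(n)}&\tJ_i^{np(j)}f_{j,n}&\tJ_i^{np(j)}f'_{j,n}\\
K_\kappa,\ J_\kappa&K_{s_i\kappa},\ J_{s_i\kappa}&K_{s_i\kappa},\ J_{s_i\kappa}
\end{array}
\]
\end{theorem}

\begin{proof}
We first show that on integrable modules the operators $T_igT_i^{-1}$ and
$T_i^{-1}gT_i$ are given by the two columns. In the first column, the last row
holds because $T_iM_\nu=M_{s_i\nu}$, and the first two rows follow from
\eqref{E:TEF} by taking powers.

For the third row, apply Lemma \ref{L:key} to $X=E_j^{(n)}$. This map has
degree $-N$, and $\epsilon=\pi_i^{np(j)}$. We have $\pi_i^N=1$ by
\eqref{E:even}, and $\epsilon^t$ is the action of $\tJ_i^{np(j)}$. Left and
right multiplication by $E_i$ commute, so \eqref{E:binom} solves the recursion
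\eqref{E:Xr}:
\[
X_N=\sum_{r+s=N}(-\epsilon)^s\pi_i^{\binom s2}q_i^{-s}
E_i^{(r)}E_j^{(n)}E_i^{(s)}
=(-q_i)^{-N}\pi_i^{\binom N2}e_{j,n}.
\]
This gives the third row. Next,
$\omega(E_j^{(n)})=(\pi_j\tJ_j)^nF_j^{(n)}$ and
$\omega(X_N)=(\pi_j\tJ_j)^nf_{j,n}$, and $\tJ_j$ commutes with the operator
$T_i$. So the first formula of Lemma \ref{L:twist} gives the fourth row. Its
second formula turns the first column into the second.

By inspection, both entries in the row of $g$ are $\Gamma$-homogeneous of
degree $\gamma_i(\deg g)$. Substitute either column for the generators in a
defining relation of $\UU$. The result is $\Gamma$-homogeneous and kills every
integrable module, so it is zero by Lemma \ref{L:faithful}. The columns thus
define endomorphisms of $\UU$ which induce conjugation by $T_i^{\pm1}$ and act
on degrees by $\gamma_i$. The same lemma shows that they are mutually inverse,
that the table holds for all $n$, and that $T_i(u)$ is unique. The table shows
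that they are even and preserve the integral form.
\end{proof}

For $u$ of weight $\beta$, we have in $\UU$
\begin{equation}\label{E:symm}
T_i(\omega u)=(-q_i)^{\beta_i}\omega(T_iu),\qquad
T_i^{-1}(\bar u)=\pi_i^{\binom{\beta_i}2}(-q_i)^{-\beta_i}\,\overline{T_iu}.
\end{equation}
Indeed, each side is multiplicative in $u$, and the table gives equality on
generators.

\begin{remark}\label{R:compare}
Theorem \ref{T:auto} is \cite[Theorem 3.3.1]{CH}, with two corrections.

First, uniqueness is asserted there with no condition on degree. But the
nonzero elements $(1+\pi)(\tJ_i-1)$, for odd $i$, kill every integrable module.
The proof of Lemma \ref{L:faithful} shows that the common annihilator of these
modules is the ideal generated by all $(1+\pi)(J_\kappa-1)$. So unrestricted
uniqueness holds exactly modulo this ideal, and in particular at $\pi=-1$. This
is our only reason for introducing $\Gamma$.

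Second, the displayed definitions of $e'$ and $f$ in the 2014 preprint differ
from ours by a factor $\pi_i^r$ in the $r$th term. Ours make the primed sums
the reversals of the unprimed ones, as is intended there.
\end{remark}

\section{Braid group relations}

\subsection{Reduced words and extremal vectors}
For a word $\bh=(i_1,\dots,i_n)$, put $T_\bh=T_{i_1}\cdots T_{i_n}$.

\begin{proposition}\label{P:extremal}
Let $\bh$ be a reduced word, let $\lambda\in P_+$, and let
$\xi=\xi_\lambda\in V^-(\lambda)$.
\begin{enumerate}
\item[(a)] If $(k,\bh)$ is reduced, then $F_kT_\bh\xi=0$.
\item[(b)] For any vector $z$ of weight $\nu$ in an integrable module,
\[
T_\bh(\xi\otimes z)=\pi^{e(\bh)}\,T_\bh\xi\otimes T_\bh z,\qquad
e(\bh)=\sum_{r\le s}p(i_r)p(i_s)\nu_{i_r}\lambda_{i_s}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $w=s_{i_1}\cdots s_{i_n}$. The vector $T_\bh^{-1}F_kT_\bh\xi$ has
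weight $-\lambda-w^{-1}\alpha_k$. Since $w^{-1}\alpha_k$ is a positive root,
this is not a weight of $V^-(\lambda)$.

(b) Use induction on $n$. By (a), the vector $T_{i_2}\cdots T_{i_n}\xi$ is
killed by $F_{i_1}$, so Corollary \ref{C:tensor} applies to it. By
\eqref{E:even}, its parity is $\sum_{s\ge2}p(i_s)\lambda_{i_s}$, and the
corollary contributes the terms of $e(\bh)$ with $r=1$.
\end{proof}

\subsection{Proof of the relations}

\begin{theorem}\label{T:braid}
Let $i\ne j$ with $m_{ij}<\infty$, and put $\chi(\nu)=p(i)p(j)\nu_i\nu_j$. Let
$M$ be an integrable module. With $m_{ij}$ factors in each product, and for
either choice of sign,
\begin{enumerate}
\item[(a)] $T_i^{\pm1}T_j^{\pm1}T_i^{\pm1}\cdots
=\pi^{\chi(\nu)}\,T_j^{\pm1}T_i^{\pm1}T_j^{\pm1}\cdots$ on $M_\nu$;
\item[(b)] $T_i^{\pm1}T_j^{\pm1}T_i^{\pm1}\cdots
=T_j^{\pm1}T_i^{\pm1}T_j^{\pm1}\cdots$ as automorphisms of $\UU$.
\end{enumerate}
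\end{theorem}

\begin{proof}
By \eqref{E:even}, $\pi^{\chi(\nu)}$ depends only on $\nu+Q$. So the statements
for the inverses follow from those for $T_i,T_j$. Let $\bi,\bj$ be as in
\S\ref{SS:words}, and define an operator $C$ on every integrable module by
\[
C=\pi^{\chi(\nu)}T_\bj^{-1}T_\bi\quad\text{on }M_\nu.
\]
It preserves weights and commutes with homomorphisms, and (a) says that $C=1$.
For weight reasons, $C$ multiplies each of $\xi_\lambda\in V^-(\lambda)$ and
$\eta_\mu\in V(\mu)$ by a scalar. By \S\ref{SS:words}, the exponents in
Proposition \ref{P:extremal}(b) satisfy
\[
e(\bi)+e(\bj)\equiv p(i)p(j)(\nu_i\lambda_j+\nu_j\lambda_i)
\equiv\chi(\nu-\lambda)+\chi(\nu)+\chi(-\lambda)\pmod2.
\]
Applying that proposition to both words therefore gives
\begin{equation}\label{E:C}
C(\xi_\lambda\otimes z)=C\xi_\lambda\otimes Cz.
\end{equation}

\emph{Step 1: $C$ fixes $\xi=\xi_\lambda$ if $\lambda_i=0$ or $\lambda_j=0$.}
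Say $\lambda_j=0$. The two braid words are $(\bh,j)$ and $(k,\bh)$, for a word
$\bh$ and a letter $k\in\{i,j\}$. Let $w\in W$ be represented by $\bh$, so that
$s_kw=ws_j$. By \eqref{E:Tlow}, $T_j\xi=\xi$. The vector $T_\bh\xi$ is killed by
$F_k$, and its weight $-w\lambda$ is fixed by $s_k$. So \eqref{E:Tlow} also
gives $T_kT_\bh\xi=T_\bh\xi=T_\bh T_j\xi$. Since $\chi(-\lambda)=0$, we get
$C\xi=\xi$.

\emph{Step 2: $C$ fixes every $\xi_\lambda$.}
Write $\lambda=\lambda'+\lambda''$ with $\lambda',\lambda''\in P_+$ and
$\lambda'_i=\lambda''_j=0$. The vector $\xi_{\lambda'}\otimes\xi_{\lambda''}$
is killed by every $F_k$ and lies in an integrable module, so it is a
homomorphic image of $\xi_\lambda$. It is fixed by $C$, by \eqref{E:C} and
Step 1.

\emph{Step 3: $C$ fixes every $\eta_\mu$.}
If $C\eta_\mu=c\eta_\mu$, then $C$ multiplies $\xi_\mu\otimes\eta_\mu$ by $c$.
By Lemma \ref{L:universal}(a), this vector maps to the generator of the trivial
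module, on which $C=1$. So $c=1$.

By \eqref{E:C}, $C$ now fixes every $\xi_\lambda\otimes\eta_\mu$. By Lemma
\ref{L:universal}(a), it fixes every weight vector of every integrable module.
This proves (a).

For (b), let $u$ be $\Gamma$-homogeneous. The operator $\pi^\chi$ commutes with
$u$, so by (a) the elements $T_\bi(u)$ and $T_\bj(u)$ act in the same way on
integrable modules. In $P^\vee/4P^\vee$, the element $2\ta_k$ is $W$-invariant,
and it is zero for even $k$. Hence, for $w=s_{i_1}\cdots s_{i_n}$,
\begin{equation}\label{E:degree}
\gamma_{i_1}\cdots\gamma_{i_n}(\beta,\kappa)
=\Bigl(w\beta,\ w\kappa+2p(\beta)\sum_{i_r\text{ odd}}\ta_{i_r}\Bigr).
\end{equation}
The words $\bi$ and $\bj$ have the same odd letters, with multiplicity. So
$T_\bi(u)$ and $T_\bj(u)$ have the same degree, and they are equal by Lemma
\ref{L:faithful}.
\end{proof}

\begin{corollary}
The assignment $t_i\mapsto T_i$ defines an action of the braid group on $\UU$
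and on its integral form. If $M$ is integrable with weights in $\lambda+Q$,
then $t_i\mapsto T_i$, $\varsigma\mapsto\pi$ defines an action on $M$ of the
spin braid group attached to $\varpi(i)\equiv p(i)\lambda_i\pmod2$.
\end{corollary}

\section{The inner product and PBW bases}

\subsection{Twisted derivations}
We recall some further facts from \cite[\S\S1--2]{CHW}, in the normalization of
\cite{CH}. Elements of $\ff$ are taken to be weight vectors, and $|x|$ is the
weight of $x$. There are linear maps $r_k,\lr k:\ff\to\ff$ with
$r_k(\theta_l)=\lr k(\theta_l)=\delta_{kl}$ and
\begin{align*}
\lr k(xy)&=\lr k(x)y+\pi_k^{p(x)}q^{-(|x|,\alpha_k)}x\,\lr k(y),\\
r_k(xy)&=\pi_k^{p(y)}q^{-(|y|,\alpha_k)}r_k(x)y+x\,r_k(y).
\end{align*}
Each $\lr k$ commutes with each $r_l$, and the bar involution exchanges
$\ker r_k$ and $\ker\lr k$. The component of $\Delta(x^-)$ with first factor of
weight $-\alpha_k$ is $F_k\otimes\tK_k^{-1}\lr k(x)^-$. With
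$\delta_k=\pi_kq_k-q_k^{-1}$, we have
\begin{equation}\label{E:comm}
\begin{aligned}
\delta_k\bigl(E_ky^--\pi_k^{p(y)}y^-E_k\bigr)
 &=\pi_k^{p(y)-1}r_k(y)^-\tJ_k\tK_k-\tK_k^{-1}\lr k(y)^-,\\
\delta_k\bigl(x^+F_k-\pi_k^{p(x)}F_kx^+\bigr)
 &=\pi_k^{p(x)-1}\tJ_k\tK_k\,\lr k(x)^+-r_k(x)^+\tK_k^{-1}.
\end{aligned}
\end{equation}
The inner product on $\ff$ is the symmetric bilinear form with $(1,1)=1$ and
\begin{equation}\label{E:form}
(\theta_kx,y)=\frac{(x,\lr k(y))}{1-\pi_kq_k^2},\qquad
(x\theta_k,y)=\frac{(x,r_k(y))}{1-\pi_kq_k^2}.
\end{equation}

Let $\UU^0_J$ be the subalgebra generated by the $\tJ_k$, and put
$\UU_J^+=\UU_J^0\UU^+$. We transport the inner product to $\UU^+$ and extend it
$\UU_J^0$-bilinearly. Write $u\doteq u'$ if $u$ and $u'$ differ by a monomial
in $\pi$ and the $\tJ_k$. Such monomials are central and are fixed by $\omega$,
the bar involution and every $T_i$.

\subsection{Root vectors and invariance}

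\begin{lemma}\label{L:root}
If $(i_1,\dots,i_n,k)$ is reduced, then
$T_{i_1}\cdots T_{i_n}(E_k)\doteq x^+$ for some $x\in\ff$.
\end{lemma}

\begin{proof}
Let $\bh=(i_n,\dots,i_1)$ and $u=T_\bh^{-1}(F_k)$. By \eqref{E:symm}, it
suffices to show that $u\doteq y^-$ for some $y\in\ff$. Take
$\lambda\in2P_+$ and $\mu\in P_+$. Then $T_\bh\xi_\lambda$ is even, and
Proposition \ref{P:extremal} gives
\[
u(\xi_\lambda\otimes\eta_\mu)
=T_\bh^{-1}F_k(T_\bh\xi_\lambda\otimes T_\bh\eta_\mu)
=T_\bh^{-1}(T_\bh\xi_\lambda\otimes F_kT_\bh\eta_\mu)
=\xi_\lambda\otimes u\eta_\mu.
\]
Choose $y_\mu\in\ff$ of weight $-|u|$ with $u\eta_\mu=y_\mu^-\eta_\mu$. By
Lemma \ref{L:universal}(b), $u|_{\mu-\lambda}=y_\mu^-$ for all large $\lambda$
and $\mu$ as above. So $\nu\mapsto u|_\nu$ takes values in $\UU^-$ and is
$2P$-periodic. Independence of characters, as in Lemma \ref{L:faithful}, shows
that $u\in\sum_\zeta\UU^-J_\zeta$. Comparing degrees by \eqref{E:degree}, the
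only $J_\zeta$ that can occur is $\prod_r\tJ_{i_r}^{p(k)}$.
\end{proof}

\begin{lemma}\label{L:invariance}
Suppose that $T_i(x^+)\doteq x'^+$ and $T_i(y^+)\doteq y'^+$, with
$x,x',y,y'\in\ff$. Then $r_i(x)=\lr i(x')=0$, and $(x',y')\doteq(x,y)$.
\end{lemma}

\begin{proof}
Let $\beta=|x|$. By \eqref{E:symm}, $T_i(x^-)\doteq(-q_i)^{\beta_i}x'^-$. Take
$\xi=\xi_\lambda$ with $\lambda_i>0$, and a weight vector $z$ in an integrable
module $M$. By Corollary \ref{C:tensor}, $x'^-(T_i\xi\otimes T_iz)$ is a
multiple of $T_i(\xi\otimes x^-z)$, so it lies in $T_i\xi\otimes M$. Its
component $F_iT_i\xi\otimes\tK_i^{-1}\lr i(x')^-T_iz$ must therefore vanish. As
$F_iT_i\xi\neq0$, Lemma \ref{L:faithful} gives $\lr i(x')=0$. By
\eqref{E:symm}, the same argument applies to the pair
$(\overline{x'},\bar x)$, up to an invertible scalar, and gives $r_i(x)=0$.

For the last statement we may assume $|y|=\beta=\sum b_k\alpha_k$. For
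$\mu\in2P_+$ with $\mu_i=0$, define $h_{x,y}$ by
$x^+y^-\eta_\mu=h_{x,y}\eta_\mu$. Put $z_k=q_k^{\mu_k}$, so that $z_i=1$. For
any $v,v'\in\ff$ with $|v|=\beta-\alpha_k$ and $|v'|=\beta$, equation
\eqref{E:comm} gives
\begin{align*}
\delta_kh_{v\theta_k,v'}
 &=\pi_k^{p(\beta)-1}z_k\,h_{v,r_k(v')}-cz_k^{-1}h_{v,\lr k(v')},\\
\delta_kh_{v',\theta_kv}
 &=\pi_k^{p(\beta)-1}z_k\,h_{\lr k(v'),v}-cz_k^{-1}h_{r_k(v'),v},
\end{align*}
where $c$ is a power of $q$ independent of $\mu$. So $h_{x,y}$ is a Laurent
polynomial in the $z_k$ with $k\ne i$, of degree at most $b_k$ in $z_k$.

Consider its coefficient of $\prod_{k\ne i}z_k^{b_k}$. The second terms above
do not contribute to this coefficient when $k\ne i$. When $k=i$, they vanish if
$v'\in\ker\lr i$ in the first line, or $v'\in\ker r_i$ in the second. These
kernels are stable under all $r_k$ and all $\lr k$, respectively. Now
$\delta_k^{-1}=-q_k/(1-\pi_kq_k^2)$, so induction and \eqref{E:form} show that
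the coefficient is
\[
\pi^{\binom b2}\prod_k(-q_k)^{b_k}\,(x,y),\qquad b=\sum_kp(k)b_k,
\]
provided that $r_i(x)=0$ or $\lr i(y)=0$. By the first paragraph, this formula
applies to both $h_{x,y}$ and $h_{x',y'}$.

Finally, $T_i\eta_\mu=\eta_\mu$. Applying $T_i$ to $x^+y^-\eta_\mu$ gives
$h_{x,y}=\pi^a(-q_i)^{\beta_i}h_{x',y'}$, with $a$ independent of $\mu$. Since
$|x'|=\beta-\beta_i\alpha_i$, comparing coefficients gives
$(x,y)\doteq(x',y')$.
\end{proof}

\subsection{PBW bases}
For a reduced word $\bh=(i_1,\dots,i_n)$ and $\bc\in\N^n$, put
\[
E_\bh^\bc=E_{i_1}^{(c_1)}\,T_{i_1}(E_{i_2}^{(c_2)})\cdots
T_{i_1}\cdots T_{i_{n-1}}(E_{i_n}^{(c_n)}).
\]

\begin{corollary}
The elements $E_\bh^\bc$ lie in $\UU_J^+$, and
\[
(E_\bh^\bc,E_\bh^{\bc'})\doteq
\delta_{\bc,\bc'}\prod_{r=1}^n(\theta_{i_r}^{(c_r)},\theta_{i_r}^{(c_r)}).
\]
If the type is finite and $\bh$ represents the longest element of $W$, they
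form an orthogonal $\UU_J^0$-basis of $\UU_J^+$. Replacing every $T_i$ by
$T_i^{-1}$ also gives a basis.
\end{corollary}

\begin{proof}
Let $i=i_1$, and write $E_\bh^\bc=E_i^{(c_1)}T_i(u)$, where $u$ is the
corresponding monomial for $(i_2,\dots,i_n)$. By Lemma \ref{L:root},
$u\doteq x^+$ and $T_i(u)\doteq x'^+$ for some $x,x'\in\ff$. Define $y,y'$ in
the same way from $\bc'$. By Lemma \ref{L:invariance}, $\lr i$ kills $x'$ and
$y'$. So \eqref{E:form} and the same lemma give
\[
(\theta_i^{(c_1)}x',\theta_i^{(c'_1)}y')
=(\theta_i^{(c_1)},\theta_i^{(c'_1)})(x',y')
\doteq(\theta_i^{(c_1)},\theta_i^{(c'_1)})(x,y).
\]
The formula follows by induction on $n$. Each
$(\theta_i^{(c)},\theta_i^{(c)})$ is invertible in $R$, so the $E_\bh^\bc$ are
linearly independent over $\UU_J^0$.

In finite type, the roots $s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$ are the
positive roots, each occurring once. The number of $E_\bh^\bc$ of weight
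$\beta$ is then the value at $\beta$ of Kostant's partition function. This is
the dimension of $\ff_\beta$ at $\pi=1$ by \cite[\S33.1]{Lu}, and the dimension
at $\pi=-1$ is the same by \cite[Theorem 2.4]{CFLW}. So the $E_\bh^\bc$ span.
The last assertion follows by applying the bar involution and \eqref{E:symm}.
\end{proof}

\end{document}
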